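\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A Gauss curvature flow in $\Hn$]{A short proof of convergence for the prescribed Gaussian curvature flow in $\Hn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gauss curvature flow, Alexandrov problem, exponential convergence, hyperbolic space}
\subjclass[2020]{35K55, 53E10}

\begin{abstract}
Li and Zhang proved that an anisotropic Gauss curvature flow in hyperbolic space deforms every uniformly convex hypersurface enclosing the origin to the unique solution of
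$$K=\frac{\tilde f(\theta)}{(\sinh\rho)^{\alpha-2}\sqrt{\sinh^2\rho+|\nabla\rho|^2}},$$
if $\alpha>n+1$, or if $\alpha=n+1$ and $\tilde f>1$. We give a short proof of this theorem. In a conformal radial coordinate the speed solves a homogeneous linear equation with a strictly negative zeroth order coefficient. This one equation gives both bounds for $K$ and the convergence of the flow, and it shows that the convergence is exponential. The theorem of Li and Zhang on the even Alexandrov problem follows as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Alexandrov \cite{A42} determined which measures on $\Sn$ arise, by radial projection, from the integral Gauss curvature of a convex body in $\mathbb{R}^{n+1}$. Smooth solutions of his problem were found by Pogorelov \cite{P73} and Oliker \cite{O83}, and later by Li, Sheng and Wang \cite{LSW20} by means of a flow.

The question also makes sense in $\Hn$. Write the hyperbolic metric as $d\rho^2+\phi(\rho)^2g_{\Sn}$ with $\phi=\sinh$, and let $\nabla$ be the connection of $\Sn$. The curvature measure of a convex radial graph $\rho:\Sn\to(0,\infty)$ has density $\tilde f$ exactly when its Gauss curvature $K$ satisfies the case $\alpha=n+1$ of
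\begin{equation}\label{ell}
K=\frac{\tilde f(\theta)}{\phi(\rho)^{\alpha-2}\sqrt{\phi(\rho)^2+|\nabla\rho|^2}}\quad\text{on }\Sn.
\end{equation}
Yang \cite{Y20} solved this case for smooth $\tilde f>1$. Bertrand and Castillon \cite{BC19} characterized the curvature measures of general hyperbolic convex bodies.

To solve \eqref{ell}, Li and Zhang \cite{LZ22} introduced the flow
\begin{equation}\label{flow}
\partial_tX=-\phi(\rho)^{\alpha}f(\theta)K\nu+V,\qquad X(\cdot,0)=X_0,
\end{equation}
in which $f=1/\tilde f$, $\nu$ is the outward unit normal, $V=\phi(\rho)\partial_\rho$, and $X_0$ parametrizes a hypersurface $M_0$. We give a new proof of their main theorem \cite[Theorem 1.1]{LZ22}. The rate \eqref{rate} is an addition to their statement.

\begin{thm}\label{thm1}
Let $f\in C^\infty(\Sn)$ be positive, and assume that
\begin{itemize}
\item[(i)] $\alpha>n+1$, or
\item[(ii)] $\alpha=n+1$ and $f<1$.
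\end{itemize}
For every smooth, closed, uniformly convex $M_0\subset\Hn$ that encloses the origin, \eqref{flow} has a unique smooth uniformly convex solution $M_t$, $0\le t<\infty$. Equation \eqref{ell} has exactly one smooth solution $\rho_\infty$, and its graph is uniformly convex. There are positive constants $\delta$ and $C_k$ such that the radial function of $M_t$ satisfies
\begin{equation}\label{rate}
\|\rho(\cdot,t)-\rho_\infty\|_{C^k(\Sn)}\le C_ke^{-\delta t}\qquad\text{for all }k\ge0,\ t\ge0.
\end{equation}
\end{thm}

One further $C^0$ estimate gives their result for even data \cite[Theorem 1.2]{LZ22}, again with a rate.

\begin{thm}\label{thm2}
Let $\alpha=n+1$, and let $f\in C^\infty(\Sn)$ be positive and even with $\int_{\Sn}f^{-1}>|\Sn|$. Then the conclusions of Theorem \ref{thm1} hold for every smooth, closed, uniformly convex, origin-symmetric $M_0$, and $\rho_\infty$ is even.
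\end{thm}

\begin{rem}
A different flow, with a global term and $2<\alpha\le n+1$, is also studied in \cite{LZ22}. It is not considered here.
\end{rem}

The proof in \cite{LZ22} starts from the evolution equations of the metric, the support function and the second fundamental form. It bounds $K$ from below and from above by two separate arguments, the second with an auxiliary function of Tso's type \cite{T85}. It then transfers the flow to the Klein model, constructs a monotone functional there, and extracts a convergent subsequence.

We replace all of these steps by Lemma \ref{speed}. In the variable $z=\log\coth(\rho/2)$, the field $V$ is a translation and the flow reads $z_t=F[z]-1$, where $F$ is a positive multiple of $K$. The operator $F$ is strictly decreasing in its zeroth order argument, even when $\alpha=n+1$. By the maximum principle for $z_t$, the interval spanned by $1$ and the values of $F$ can only shrink, and it shrinks exponentially. This is known before any curvature is estimated, and it makes $z_t$ integrable in time. What remains is a gradient bound, which is immediate from convexity, and one short second order computation on the fixed sphere.

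The individual tools are not new. The variable $-z$, the comparison with spheres and the uniqueness argument for \eqref{ell} appear in \cite{LZ22}. The substitution $\coth\rho=\cosh z$ is used by Sui \cite{S18} for elliptic problems. Applying the maximum principle to the time derivative is classical for logarithmic Monge--Amp\`ere flows; see Cao \cite{C85} and Schn\"urer--Smoczyk \cite{SS03}. The test function in Lemma \ref{c2} is a trace version of the one in \cite{LZ22}, and its third order terms are treated as in Yau's estimate \cite{Y78}. Among related results, Hong \cite{H21} proved exponential convergence of \eqref{flow} to a sphere when $f\equiv1$ and $\alpha>n+1$. Gerhardt \cite{G06} and Bryan--Ivaki--Scheuer \cite{BIS} prove convergence of other prescribed curvature flows without a functional, by starting from a barrier so that the speed has a sign. Here no sign is assumed.

Section \ref{sec:2} reduces \eqref{flow} to a scalar equation. Sections \ref{sec:3} and \ref{sec:4} contain the a priori estimates and the long time existence. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:5} and \ref{sec:6}. No result of \cite{LZ22} is used.

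\section{Preliminaries}\label{sec:2}

Throughout, $\alpha\ge n+1$. Indices denote covariant derivatives in an orthonormal frame on $\Sn$, and time derivatives are taken at fixed $\theta\in\Sn$.

\subsection{Parametrization by radial graph}
For a radial graph $\rho>0$ put $z=\log\coth(\rho/2)>0$. Then
$$dz=-\frac{d\rho}{\phi},\qquad \sinh z=\frac1\phi,\qquad\coth z=\cosh\rho .$$
With $w=\sqrt{1+|\nabla z|^2}$, the standard formulas for the normal, the metric and the second fundamental form of the graph become
$$\langle\partial_\rho,\nu\rangle=\frac1w,\qquad g_{ij}=\phi^2(\delta_{ij}+z_iz_j),\qquad h_{ij}=\frac{\phi}{w}\,a_{ij},$$
where
\begin{equation}\label{a}
a_{ij}=a_{ij}[z]=z_{ij}+\coth z\,(\delta_{ij}+z_iz_j).
\end{equation}
So uniform convexity means $a>0$, and $K=\phi^{-n}w^{-n-2}\det a$. Define
\begin{equation}\label{F}
F=F[z]=f\phi^{\alpha-1}wK=f(\theta)\,(\sinh z)^{n+1-\alpha}\,\frac{\det a}{w^{n+1}} .
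\end{equation}
Equation \eqref{ell} is $F[z]=1$. The normal component of \eqref{flow} is $\rho_t=-\phi^\alpha fwK+\phi$, that is,
\begin{equation}\label{zflow}
z_t=F[z]-1 .
\end{equation}
A solution of \eqref{zflow} determines $X$ uniquely, since the $\Sn$-component of \eqref{flow} is then an ordinary differential equation on $\Sn$.

Equation \eqref{zflow} is strictly parabolic where $a>0$. It therefore has a unique smooth solution with $z>0$ and $a>0$ on a maximal interval $[0,T)$, starting from $M_0$. From now on $z$ is this solution. Constants may depend on $n$, $\alpha$, $f$ and $M_0$, but not on $t$.

\subsection{The Monge--Amp\`ere form}
Put
$$v=\cosh z>1,\qquad b_{ij}=v_{ij}+v\delta_{ij},\qquad q=v^2+|\nabla v|^2 .$$
Then $b=(\sinh z)\,a>0$ and $q-1=w^2\sinh^2z$. Multiplying \eqref{zflow} by $\sinh z$ gives
\begin{equation}\label{vflow}
v_t=S-\sqrt{v^2-1},\qquad S=F\sinh z=f\,(v^2-1)^{\frac{n+3-\alpha}{2}}(q-1)^{-\frac{n+1}{2}}\det b .
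\end{equation}
Differentiating $q$, we get
\begin{equation}\label{dq}
q_k=2\sum_lv_lb_{lk}.
\end{equation}
By the Ricci identities on $\Sn$, the tensor $b_{ijk}$ is totally symmetric and
\begin{equation}\label{ricci}
b_{iikk}=b_{kkii}+b_{ii}-b_{kk}\qquad\text{(no summation)}.
\end{equation}

\section{$C^0$ and $C^1$ estimates}\label{sec:3}

\begin{lem}\label{c0}
The function $z$ has a positive lower bound on $\Sn\times[0,T)$. Under {\rm(i)} or {\rm(ii)}, we also have
\begin{equation}\label{upper}
z\le C\quad\text{on }\Sn\times[0,T).
\end{equation}
\end{lem}

\begin{proof}
For a constant $s>0$ we have $F[s]=f\,(\sinh s)^{n+1-\alpha}(\coth s)^n$. This tends uniformly to $\infty$ as $s\to0$. As $s\to\infty$ it tends uniformly to $0$ in case (i), and to $f<1$ in case (ii).

Choose $0<s<\min z(\cdot,0)$ with $F[s]>1$. If $z$ reached $s$, then at a first point of contact we would have $z_t\le0$, $\nabla z=0$ and $\nabla^2z\ge0$. But then $z_t\ge F[s]-1>0$, a contradiction. Under (i) or (ii), choose $s>\max z(\cdot,0)$ with $F[s]<1$ and reverse the inequalities.
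\end{proof}

\emph{Until the end of Section \ref{sec:5}, conditions {\rm(i)} and {\rm(ii)} are used only through \eqref{upper}.}

\begin{lem}\label{c1}
If \eqref{upper} holds, then $|\nabla v|+|\nabla z|\le C$.
\end{lem}

\begin{proof}
At a spatial maximum of $q$, \eqref{dq} and $b>0$ force $\nabla v=0$. Hence $q\le\max v^2\le C$. Finally, $\nabla z=\nabla v/\sinh z$.
\end{proof}

\section{$C^2$ estimates}\label{sec:4}

\subsection{The bounds of $K$ and the decay of the speed}
The next lemma is the main step.

\begin{lem}\label{speed}
Let $F_0=F[z(\cdot,0)]$. Whether or not \eqref{upper} holds,
\begin{equation}\label{Fbound}
0<\min\{1,\min F_0\}\le F\le\max\{1,\max F_0\}.
\end{equation}
If \eqref{upper} holds, then $K$, $S$ and $\det b$ lie between positive constants, and for some $\lambda>0$
\begin{equation}\label{decay}
|z_t|=|F-1|\le e^{-\lambda t}\max|F_0-1| .
\end{equation}
\end{lem}

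\begin{proof}
Let $y=z_t=F-1$ and $(a^{ij})=a^{-1}$. Differentiating \eqref{F} in $t$, we find
\begin{equation}\label{lin}
y_t=F\,\bigl(a^{ij}y_{ij}+\xi^jy_j-cy\bigr),
\end{equation}
where $\xi^j=2\coth z\,a^{ij}z_i-(n+1)w^{-2}z_j$ and
\begin{equation}\label{c}
c=(\alpha-n-1)\coth z+\frac{a^{ij}(\delta_{ij}+z_iz_j)}{\sinh^2z}\ge\frac{n(\det a)^{-1/n}}{\sinh^2z}>0 .
\end{equation}
Here we used the arithmetic-geometric mean inequality. By the maximum principle, $y$ stays between $\min\{0,\min y(\cdot,0)\}$ and $\max\{0,\max y(\cdot,0)\}$. This is \eqref{Fbound}.

Now assume \eqref{upper}. By Lemmas \ref{c0} and \ref{c1}, $\sinh z$ and $w$ lie between positive constants. By \eqref{F} and \eqref{Fbound}, so do $K$, $\det a$, $\det b$ and $S$. Then \eqref{c} gives $Fc\ge\lambda$ for a constant $\lambda>0$, and \eqref{decay} follows from the maximum principle for $e^{\lambda t}y$.
\end{proof}

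\subsection{The bounds of the principal curvatures}

\begin{lem}\label{c2}
If \eqref{upper} holds, then $C^{-1}I\le b\le CI$ on $\Sn\times[0,T)$.
\end{lem}

\begin{proof}
Since $\det b\le C$, it suffices to bound $\tau=\tr b^{-1}$ from above. Note that $\tau\ge n(\det b)^{-1/n}\ge1/C$. With $(b^{ij})=b^{-1}$, let
$$\cL=\frac1S\,\partial_t-b^{ij}\nabla_i\nabla_j+\frac{n+1}{q-1}\,v_l\nabla_l .$$
We compute at a point, in a frame in which $b$ is diagonal there, and write $\mu_i=1/b_{ii}$.

Fix $k$. We have $v_{kk}=b_{kk}-v$, and by \eqref{dq}
$$q_k=2v_kb_{kk},\qquad q_{kk}=2\sum_lv_lb_{kkl}+2b_{kk}(b_{kk}-v).$$
Differentiate \eqref{vflow} twice in the direction $k$ and use $S_{kk}/S\ge(\log S)_{kk}$. Since $S$, $v-1$ and $q-1$ lie between positive constants, we obtain
\begin{align*}
\frac1S\,\partial_tb_{kk}&\ge(\log S)_{kk}-C(1+b_{kk})\\
&\ge\sum_i\mu_ib_{iikk}-\sum_{i,j}\mu_i\mu_jb_{ijk}^2-\frac{n+1}{q-1}\sum_lv_lb_{kkl}-C(1+b_{kk}^2).
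\end{align*}
By \eqref{ricci}, this gives
$$(\cL b)_{kk}\ge-\sum_{i,j}\mu_i\mu_jb_{ijk}^2-\tau b_{kk}-C(1+b_{kk}^2).$$
Put $E=\sum_{i,j,k}\mu_i\mu_j\mu_k^2b_{ijk}^2$. Differentiating the inverse matrix and using $\tau\ge1/C$, we get
$$\cL\tau=-\sum_k\mu_k^2(\cL b)_{kk}-2E\le-E+C_1\tau^2 .$$
By the Cauchy--Schwarz inequality and the symmetry of $b_{ijk}$,
$$b^{ij}\tau_i\tau_j=\sum_i\mu_i\Bigl(\sum_k\mu_k^2b_{kki}\Bigr)^2\le\tau\sum_{i,k}\mu_i\mu_k^3b_{kki}^2\le\tau E .$$
Therefore $\cL\log\tau=\tau^{-1}\cL\tau+\tau^{-2}b^{ij}\tau_i\tau_j\le C_1\tau$. On the other hand, since $v>1$,
$$\cL v=\frac{v_t}{S}-n+v\tau+\frac{n+1}{q-1}|\nabla v|^2\ge\tau-C .$$
So $Q=\log\tau-(C_1+1)v$ satisfies $\cL Q\le C-\tau$. For $T'<T$, the maximum of $Q$ on $\Sn\times[0,T']$ is attained either at $t=0$, or at a point where $\cL Q\ge0$ and hence $\tau\le C$. As $v$ is bounded, $\tau$ is bounded independently of $T'$.
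\end{proof}

\subsection{Long time existence}
Besides the linear parabolic Schauder estimates \cite[Chapter IV]{L96}, we use two standard interior estimates.
\begin{itemize}
\item[(KS)] A bounded solution of a linear uniformly parabolic equation with bounded coefficients satisfies an interior H\"older estimate in space and time, which does not depend on any continuity of the coefficients \cite{KS80}, \cite[Chapter VII]{L96}.
\item[(EK)] If $G$ is concave and uniformly elliptic, and $\beta>0$ is small in terms of $n$ and the ellipticity constants, then a solution of $G(D^2U)=g$ satisfies an interior $C^{2,\beta}$ estimate in terms of $\sup|U|$ and $\|g-G(0)\|_{C^\beta}$ \cite[Theorems 6.6 and 8.1]{CC95}.
\end{itemize}
The right side of \eqref{vflow} need not be concave in $b$. We therefore apply (KS) to the speed and (EK) on each time slice, as in Andrews \cite{An04}.

\begin{thm}\label{long}
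If \eqref{upper} holds, then $T=\infty$ and $\sup_t\|z(\cdot,t)\|_{C^k(\Sn)}<\infty$ for every $k$.
\end{thm}

\begin{proof}
Fix $t_0\in(0,T)$. All estimates below are uniform for $t\in[t_0,T)$. By the preceding lemmas, \eqref{lin} is uniformly parabolic with bounded coefficients. So (KS) bounds $F$ in $C^\beta(\Sn)$ for some small $\beta>0$, and by \eqref{vflow} the same holds for $\log\det b$.

In a chart $\theta=(x,1)/\sqrt{1+|x|^2}$, $|x|<1$, the function $U=\sqrt{1+|x|^2}\,v$ satisfies
$$U_{x_ix_j}=\sqrt{1+|x|^2}\;b(\partial_{x_i},\partial_{x_j}),\qquad\log\det D^2U=\log\det b-\tfrac{n+2}{2}\log(1+|x|^2).$$
By Lemma \ref{c2}, $D^2U$ stays in a compact set of positive definite matrices. On this set $\log\det$ equals the infimum $G$ of its tangent affine functions at points of the set, and $G$ is concave and uniformly elliptic. Applying (EK) in finitely many rotated charts, we bound $v(\cdot,t)$ in $C^{2,\beta}(\Sn)$. Since $|v_t|\le C$, interpolation gives
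$$\|v(\cdot,t)-v(\cdot,s)\|_{C^2}\le C|t-s|^{\beta/(2+\beta)}.$$
Thus the linearization of \eqref{zflow} has coefficients that are uniformly H\"older in space and time. The Schauder estimates, applied to the differentiated equation, bound all derivatives of $z$. If $T$ were finite, $z$ would extend smoothly to $t=T$, with $z>0$ and $a>0$ by Lemmas \ref{c0} and \ref{c2}. It could then be continued past $T$, contrary to maximality.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:5}

By Lemma \ref{c0} and Theorem \ref{long}, the uniformly convex solution exists for all time. Integrating \eqref{decay}, we see that $z(\cdot,t)$ has a uniform limit $z_\infty>0$, with $|z-z_\infty|\le Ce^{-\lambda t}$. By Theorem \ref{long}, $z_\infty$ is smooth, and by interpolation
$$\|z(\cdot,t)-z_\infty\|_{C^k}\le C_k\|z(\cdot,t)-z_\infty\|_{C^0}^{1/2}\,\|z(\cdot,t)-z_\infty\|_{C^{2k}}^{1/2}\le C_k'e^{-\lambda t/2}.$$
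Since $\rho=\log\coth(z/2)$, this proves \eqref{rate} with $\delta=\lambda/2$. Letting $t\to\infty$ in \eqref{decay} and in Lemma \ref{c2} gives $F[z_\infty]=1$ and $a[z_\infty]>0$. So the limit is a uniformly convex solution of \eqref{ell}.

It remains to prove uniqueness. Every smooth positive solution $\zeta$ of $F[\zeta]=1$ has $a[\zeta]>0$, because this holds at a minimum of $\zeta$ and $\det a[\zeta]$ never vanishes. Let $\zeta$ and $\eta$ be two solutions, and suppose that $\zeta-\eta$ has a positive maximum. At the maximum point,
$$\nabla\zeta=\nabla\eta,\qquad\nabla^2\zeta\le\nabla^2\eta,\qquad\coth\zeta<\coth\eta .$$
Hence $0<a[\zeta]<a[\eta]$ there by \eqref{a}. As $\alpha\ge n+1$, \eqref{F} gives $F[\zeta]<F[\eta]$, a contradiction. So $\zeta\le\eta$, and by symmetry $\zeta=\eta$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:6}

By uniqueness for \eqref{zflow}, $z(\cdot,t)$ is even for every $t$. We only have to prove \eqref{upper}, since Sections \ref{sec:3}--\ref{sec:5} then apply. We may use \eqref{Fbound} and the lower bound in Lemma \ref{c0}. Subscripts $\min$ and $\max$ refer to $\Sn$ at a fixed time.

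Since $b>0$, the function $v(\cdot,t)$ is the support function of an origin-symmetric convex body $P\subset\mathbb{R}^{n+1}$. Its boundary is parametrized by $Y=\nabla v+v\theta$, with normal $\theta$, area element $\det b\,d\theta$ and $|Y|^2=q$; see \cite[Section 2.5]{Sch14}. Computing the fluxes of $Y$ and $Y/|Y|^{n+1}$ through $\partial P$ gives
\begin{equation}\label{flux}
\int_{\Sn}v\det b=(n+1)|P|,\qquad\int_{\Sn}q^{-\frac{n+1}{2}}\,v\det b=|\Sn| .
\end{equation}
From $q\ge v_{\min}^2$ we get $q-1\ge q\tanh^2z_{\min}$. So \eqref{vflow}, with $\alpha=n+1$, yields
\begin{equation}\label{point}
v\det b\ge\sqrt{v^2-1}\,\det b=\tilde fF\,(q-1)^{\frac{n+1}{2}}\ge(\tanh z_{\min})^{n+1}\,\tilde fF\,q^{\frac{n+1}{2}} .
\end{equation}

We first bound the oscillation of $z$. By \eqref{point}, \eqref{Fbound} and Lemma \ref{c0}, we have $v^{n+1}\le Cv\det b$. If $v$ attains its maximum at $\theta_0$, then $\pm v_{\max}\theta_0\in P$, so $v(\theta)\ge v_{\max}|\langle\theta,\theta_0\rangle|$. By symmetry, $P$ lies in a box with one side of length $2v_{\min}$ and $n$ sides of length $2v_{\max}$. The first identity in \eqref{flux} now gives
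$$v_{\max}^{n+1}\le C\int_{\Sn}v^{n+1}\le C|P|\le Cv_{\min}v_{\max}^n .$$
Since $e^z/2\le v\le e^z$, it follows that $z_{\max}-z_{\min}\le C_0$ for a constant $C_0$.

Now let $m(t)=\int_{\Sn}\tilde fz\big/\int_{\Sn}\tilde f$, so that $|z-m|\le C_0$. By \eqref{zflow}, \eqref{point} and the second identity in \eqref{flux},
$$m'(t)=\frac{\int_{\Sn}\tilde fF}{\int_{\Sn}\tilde f}-1\le(\coth z_{\min})^{n+1}\,\frac{|\Sn|}{\int_{\Sn}\tilde f}-1 .$$
As $\int_{\Sn}\tilde f>|\Sn|$, there is a constant $R$ such that the right side is negative whenever $z_{\min}\ge R$, and in particular whenever $m\ge R+C_0$. Hence $m\le\max\{m(0),R+C_0\}$, and \eqref{upper} follows. \qed

\end{document}
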